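\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\Sha}{\mathrm{Sha}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}

\title[Rational curves on K3 surfaces]{Rational curves on K3 surfaces in characteristics two and three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

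\begin{abstract}
We prove that a K3 surface with a genus one fibration, over an algebraically closed field of any characteristic, contains rational curves of arbitrarily large degree. The new case is that of isotrivial fibrations in characteristics $2$ and $3$. Together with the work of Chen, Gounelas and Liedtke, this completes the proof of the conjecture that every projective K3 surface contains infinitely many rational curves. The argument combines Tate--Shafarevich twists with a count of fixed points which is not affected by wild ramification. It also shows that, if the Picard number is at most $17$, every prime $\ell\geq 29$ other than the characteristic divides the degree of some rational multisection.
\end{abstract}

\maketitle

\section{Introduction}

A K3 surface over an algebraically closed field $k$, of characteristic $p\geq 0$, is a smooth projective surface $X$ with $\omega_X\cong\OO_X$ and $H^1(X,\OO_X)=0$. By a rational curve we mean an integral curve of geometric genus $0$. Every K3 surface contains one, by an argument of Bogomolov and Mumford (see \cite{MM}, \cite{LL}), and the following has long been expected (cf.\ \cite[Conjecture 1.1]{CGL} and \cite[Chapter 13]{Huy}).

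\begin{conj}\label{conj}
Every K3 surface over an algebraically closed field contains infinitely many rational curves.
\end{conj}

Over $\mathbf{C}$, Chen \cite{Chen} proved this for very general K3 surfaces, and Bogomolov and Tschinkel \cite{BT} treated elliptic K3 surfaces and those with infinitely many automorphisms. Li and Liedtke \cite{LL}, building on \cite{BHT}, settled the case of odd Picard number. The most general result is due to Chen, Gounelas and Liedtke.

\begin{thm}[\cite{CGL}, Theorem A]\label{thmcgl}
If $p\neq 2,3$, every K3 surface over $k$ contains rational curves of arbitrarily large degree.
\end{thm}

Their deformation techniques also work for $p=2,3$ (see Theorem \ref{cglinputs} below). What is missing in these characteristics concerns K3 surfaces with a genus one fibration $f\colon X\to\PP^1$. We do not require $f$ to have a section. We call $f$ \emph{elliptic} if its generic fiber is smooth, and \emph{isotrivial} if moreover the $j$-invariant of the smooth fibers is constant. Tayou carried the method of Bogomolov and Tschinkel over to positive characteristic, with the following outcome.

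\begin{thm}[\cite{Tay}]\label{thmtayou}
An elliptic K3 surface over $k$ contains infinitely many rational curves if the fibration is not isotrivial, or if $p\neq 2,3$.
\end{thm}

The excluded fibrations come in large families. For general polynomials $a_i(t)$ of degree $2i$, the equations
\[
y^2=x^3+a_4x+a_6 \quad (p=3), \qquad y^2+a_3y=x^3+a_4x+a_6\quad (p=2)
\]
define elliptic K3 surfaces with $j=0$. Our main result removes the restriction.

\begin{thm}\label{main}
Let $X$ be a K3 surface with a genus one fibration, over an algebraically closed field of arbitrary characteristic. Then $X$ contains rational curves of arbitrarily large degree.
\end{thm}

Using the results of \cite{CGL} for the surfaces without such a fibration, we deduce the conjecture.

\begin{cor}\label{corconj}
Conjecture \ref{conj} is true. More precisely, Theorem \ref{thmcgl} also holds for $p=2,3$.
\end{cor}

We use the construction of Bogomolov and Tschinkel \cite{BT} (see also \cite{Has}, \cite{Tay}). Dividing the Tate--Shafarevich class of $X$ by a prime $\ell$ gives a K3 surface $X'$ which dominates $X$, and whose multisections all have degree divisible by $\ell$. One then has to control how much the degree of a rational multisection of $X'$ drops when it is mapped to $X$. For isotrivial fibrations with $p=2,3$ the monodromy group is finite, possibly non-abelian, and the ramification can be wild. So neither large monodromy nor the Kodaira types of the singular fibers are enough to estimate the genera of the curves involved.

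We avoid computing any local term. Instead we compare the Riemann--Hurwitz formulas for two group actions, on a curve and on an \'etale cover of it, one fixed point at a time. This leads to the following dichotomy, with a bound on $\ell$ which depends neither on $X$ nor on $p$. We write $\rho(X)$ for the Picard number.

\begin{prop}\label{key}
Let $f\colon X\to\PP^1$ be an elliptic K3 surface with $\rho(X)<22$, and let $\ell\geq 29$ be a prime different from $p$. Suppose that no rational multisection of $f$ has degree divisible by $\ell$. Then there are elliptic curves $E_1,E_2$ over $k$ and a dominant rational map $\varphi\colon E_1\times E_2\dashrightarrow X$ such that
\begin{enumerate}
\item[(a)] $\varphi\circ(-1)=\varphi$, or
\item[(b)] $j(E_1)=j(E_2)=0$.
\end{enumerate}
\end{prop}

\begin{cor}\label{cordeg}
Let $f\colon X\to\PP^1$ be a genus one fibration on a K3 surface with $\rho(X)\leq 17$. For every prime $\ell\geq 29$ different from $p$, there is a rational multisection of $f$ of degree divisible by $\ell$.
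\end{cor}

\subsection*{Organization of the paper}
\begin{enumerate}
\item Section \ref{prelim} recalls what we use about K3 surfaces, their twists, ramification and modular curves.
\item Section \ref{proofs} derives Theorem \ref{main} and the two corollaries from Proposition \ref{key}.
\item Section \ref{multi} contains the proof of Proposition \ref{key}. We include non-isotrivial fibrations, so that Theorem \ref{main} does not depend on Theorems \ref{thmcgl} and \ref{thmtayou}.
\end{enumerate}

\section{Preliminaries}\label{prelim}

The degree of a curve on a K3 surface is taken with respect to a fixed ample class. A \emph{multisection} of a fibration is an integral curve dominating the base, and its degree as a multisection is its degree over the base.

\subsection{Generalities on K3 surfaces}

Our general reference is \cite{Huy}. The theorem of Bogomolov and Mumford holds in every characteristic, in the following form.

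\begin{thm}[\cite{MM}, \cite{BHT}, \cite{LL}]\label{bm}
Every non-zero effective divisor on a K3 surface is linearly equivalent to a sum of rational curves.
\end{thm}

Applying this to a very ample divisor, we see that every genus one fibration on a K3 surface has a rational multisection.

For a smooth projective surface $Y$, set $\lambda(Y):=b_2(Y)-\rho(Y)\geq 0$.

\begin{lem}[Shioda \cite{Shi}]\label{shioda}
If $Y\dashrightarrow Z$ is a dominant rational map of smooth projective surfaces, separable or not, then $\lambda(Z)\leq\lambda(Y)$.
\end{lem}

\begin{rmk}\label{rmkshioda}
Let $X$ be a K3 surface, so that $\lambda(X)=22-\rho(X)$.
\begin{enumerate}
\item If $\rho(X)<22$, then $X$ is not uniruled. Hence every genus one fibration on $X$ is elliptic, and $X$ contains only finitely many rational curves of each degree.
\item Suppose that $X$ is dominated by a product $E_1\times E_2$ of elliptic curves. Since $\lambda(E_1\times E_2)=4-\operatorname{rk}\operatorname{Hom}(E_1,E_2)$, we have $\rho(X)\geq 18$. If $j(E_1)=j(E_2)=0$, this rank is at least $2$, and $\rho(X)\geq 20$.
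\end{enumerate}
\end{rmk}

The next two results enter only in the proof of Corollary \ref{corconj}. The first is obtained in \cite{CGL} by the marked point trick in mixed characteristic (see \S1.2 and the final section there). The second is the corollary to the regeneration theorem stated in \cite[\S1.1]{CGL}.

\begin{thm}[Chen--Gounelas--Liedtke]\label{cglinputs}
The following hold in every characteristic.
\begin{enumerate}
\item A K3 surface of Picard number $2$ or $4$, with finite automorphism group and no genus one fibration, contains infinitely many rational curves.
\item Consider a family of K3 surfaces over a discrete valuation ring with algebraically closed residue field. If the special fiber is not uniruled and contains infinitely many rational curves, then the geometric generic fiber contains infinitely many rational curves.
\end{enumerate}
\end{thm}

\subsection{Cones and reflections}

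For an even lattice $N$ of signature $(1,r-1)$, let $W(N)\subset\mathrm{O}(N)$ be the group generated by the reflections in the vectors of square $-2$.

\begin{thm}[Nikulin \cite{Nik}]\label{nikulin}
If $W(N)$ has finite index in $\mathrm{O}(N)$, then $r\leq 19$.
\end{thm}

The following consequence is standard (cf.\ \cite{Kov} and \cite[Chapters 8 and 13]{Huy}).

\begin{lem}\label{cone}
Let $X$ be a K3 surface whose rational curves have bounded degree. Then $\Aut(X)$ is finite and $\rho(X)\leq 19$.
\end{lem}

\begin{proof}
An integral curve has square at least $-2$. So, by the Hodge index theorem, the rational curves have only finitely many classes in $\Pic(X)$. By Theorem \ref{bm} these classes generate the effective cone. Therefore the dual cone $\mathrm{Nef}(X)$ is rational polyhedral.

Let $S\subset\mathrm{O}(\Pic(X))$ be the stabilizer of $\mathrm{Nef}(X)$. It permutes the primitive generators of the extremal rays, so it is finite. The homomorphism $\Aut(X)\to S$ has finite kernel, which gives the first claim. The nef cone is a fundamental chamber for $W(\Pic(X))$ acting on the positive cone (cf.\ \cite[Chapter 8]{Huy}). Thus $\mathrm{O}(\Pic(X))=\{\pm1\}\cdot W(\Pic(X))\cdot S$, and Theorem \ref{nikulin} gives the second claim.
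\end{proof}

\subsection{Tate--Shafarevich twists}\label{twists}

Let $f\colon X\to\PP^1$ be an elliptic K3 surface. Set $K:=k(\PP^1)$, and let $E/K$ be the Jacobian of the generic fiber. The group $\Sha(E)\subset H^1(K,E)$ consists of the classes of $E$-torsors having a point over the completion $K_b$, for every closed point $b\in\PP^1$. For $\beta\in\Sha(E)$ we denote the torsor by $Y_\beta$, and its relatively minimal model by $f_\beta\colon X_\beta\to\PP^1$.

The fibration $f$ has no multiple fibers. Indeed, if $mD$ were a fiber with $m\geq2$, we would have $h^0(D)=1$, whereas Riemann--Roch gives $h^0(D)\geq 2$. So every fiber has a component of multiplicity one. By Hensel's lemma, $X=X_\alpha$ for some $\alpha\in\Sha(E)$.

The facts below are well known (cf.\ \cite[Chapter 11]{Huy}). We recall the arguments to make clear that they allow $p=2,3$.

\begin{lem}\label{lemtwist}
Let $\beta\in\Sha(E)$, and let $\ell\neq p$ be a prime.
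\begin{enumerate}
\item The surface $X_\beta$ is a K3 surface, and $\rho(X_\beta)=\rho(X)$.
\item The order of $\beta$ divides the degree of every multisection of $f_\beta$.
\item There is a finite \'etale $E[\ell]$-torsor $\mu\colon Y_\beta\to Y_{\ell\beta}$ satisfying $\mu(y+e)=\mu(y)+\ell e$ for all points $y$ of $Y_\beta$ and $e$ of $E$.
\item If $\rho(X)<22$, then $\Sha(E)$ contains an element of order $\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A $K_b$-point specializes to a smooth point of $f_\beta$, so $f_\beta$ has sections \'etale locally on $\PP^1$. Minimal regular models are unique and commute with \'etale base change (cf.\ \cite[\S9.3]{Liu}). Hence $X_\beta$ is \'etale locally isomorphic to the Jacobian fibration $X_0$, and the local isomorphisms differ by translations.

Translations act trivially on the line bundle $\mathscr{L}:=f_{0*}\omega_{X_0/\PP^1}$, as they do so over $K$. It follows that
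\[
\omega_{X_\beta/\PP^1}\cong f_\beta^*\mathscr{L},\qquad R^1f_{\beta*}\OO_{X_\beta}\cong\mathscr{L}^{-1}.
\]
Taking $\beta=\alpha$ gives $\mathscr{L}\cong\OO(2)$. So every $X_\beta$ has trivial canonical bundle, and $H^1(X_\beta,\OO_{X_\beta})=0$ by the Leray spectral sequence.

Since $\Br(K)=0$, the group of divisor classes of degree zero on $Y_\beta$ is $E(K)$. Thus $\rho(X_\beta)=2+\operatorname{rk}E(K)+\sum_b(m_b-1)$, where $m_b$ is the number of components of the fiber over $b$. This does not depend on $\beta$.

(2) A multisection of degree $d$ gives a $K$-point of $\Pic^d_{Y_\beta/K}$, which is a torsor of class $d\beta$.

(3) The quotient $Y_\beta/E[\ell]$ is the push-out of $Y_\beta$ along $\ell\colon E\to E$, and this isogeny is \'etale.

(4) We have $\Sha(E)\cong\Br(X_0)$, by \cite[\S4]{Gro}. By the Kummer sequence, $\Br(X_0)[\ell]$ has dimension $22-\rho(X_0)>0$ over $\FF_\ell$.
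\end{proof}

\subsection{Some ramification theory}

Let $\Delta$ be a finite group acting faithfully on a smooth connected projective curve $D$ over $k$, with $D/\Delta\cong\PP^1$. We need two forms of the Riemann--Hurwitz formula. Both allow wild ramification.

For $1\neq\delta\in\Delta$, set
\[
i(\delta,D):=\sum_{\delta(x)=x}\ord_x(\delta^*z_x-z_x),
\]
where $z_x$ is any uniformizer at $x$. Each summand is positive and independent of $z_x$. Hilbert's formula for the different \cite[Chapter IV, \S1]{Ser} gives
\begin{equation}\label{rh1}
2g(D)-2+2|\Delta|=\sum_{\delta\neq1}i(\delta,D).
\end{equation}

Now let $S$ be a finite $\Delta$-set. Put $e(S):=\sum_s\bigl(2g(D/\mathrm{Stab}(s))-2\bigr)$, where $s$ runs over representatives of the orbits. For $v\in\PP^1$, let $\Delta_{v,0}\supset\Delta_{v,1}\supset\cdots$ be the ramification groups at a point above $v$. The conductor--discriminant formula \cite[Chapter VI, \S\S2--4]{Ser} gives
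\begin{equation}\label{rh2}
e(S)=-2|S|+\sum_{v}\sum_{i\geq0}\frac{|S|-|S/\Delta_{v,i}|}{[\Delta_{v,0}:\Delta_{v,i}]}.
\end{equation}

\subsection{Torsion points over a rational function field}

The first part of the next lemma is a uniform version of a theorem of Igusa. The argument through modular curves is that of Cojocaru and Hall \cite{CH}.

\begin{lem}\label{torsion}
Let $L\cong k(t)$, let $E$ be an elliptic curve over $L$, and let $\ell\geq 17$ be a prime different from $p$. Set $F:=L(E[\ell])$ and $V:=E[\ell](F)$, and view $G:=\mathrm{Gal}(F/L)$ as a subgroup of $\mathrm{GL}(V)$.
\begin{enumerate}
\item Suppose that $j(E)\notin k$. Then $G=\SL(V)$, and the field generated over $L$ by a non-zero point of $V$ has genus at least $2$.
\item Suppose that $j(E)=j(E_1)$ for an elliptic curve $E_1$ over $k$. Then $E_F\cong (E_1)_F$, and $G$ embeds in $\Aut(E_1)$ compatibly with the actions on $\ell$-torsion. Moreover $|G|$ divides $24$, and no element $\neq1$ of $G$ fixes a non-zero vector of $V$.
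\item In the situation of (2), the group $E(L_v)$ is $\ell$-divisible for every place $v$ of $L/k$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By the Weil pairing, $G\subset\SL(V)$. The modular curve attached to $\pm G$ has good reduction away from $\ell$ (cf.\ \cite[Chapter VI]{DR}), so it has the same genus over $k$ as over $\mathbf{C}$. The curve $E$ defines a non-constant map from $\PP^1$ to it, so this genus is $0$. There is no congruence subgroup of genus $0$ whose level is a prime greater than $13$ (cf.\ \cite{CP}). Hence $\pm G=\SL(V)$, and $G=\SL(V)$ because this group is perfect.

Similarly, the curve whose function field is generated by a non-zero point of $V$ dominates $X_1(\ell)$. The latter has genus $(\ell-5)(\ell-7)/24\geq2$.

(2) The scheme of isomorphisms between $E$ and $(E_1)_L$ is finite \'etale and non-empty, hence a torsor under the constant group $\Aut(E_1)$. So $E$ is the twist of $E_1$ by a homomorphism $c\colon\mathrm{Gal}(L^{\mathrm{sep}}/L)\to\Aut(E_1)$, and the Galois action on $V$ is given by $c$.

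For $1\neq u\in\Aut(E_1)$ we have $\deg(1-u)+\deg(1+u)=4$. Thus $1-u$ is an isogeny of degree at most $4$, and it is injective on $E_1[\ell]$. It follows that $F$ is the fixed field of $\ker(c)$ and that $G\cong\operatorname{im}(c)$. Finally, $|\Aut(E_1)|$ divides $24$ by \cite[Theorem III.10.1]{Sil1}.

(3) The identity component of the N\'eron model is smooth, and multiplication by $\ell$ on it is \'etale and surjective. By Hensel's lemma, its group of integral points is $\ell$-divisible. Since $j(E)$ is integral at $v$, this group has index at most $4$ in $E(L_v)$ (cf.\ \cite[Corollary IV.9.2]{Sil2}).
\end{proof}

\section{Proof of the main Theorem and its corollaries}\label{proofs}

In this section we take Proposition \ref{key} for granted. We first deal with its case (a), by gluing two elliptic curves along their torsion, as in Frey and Kani \cite{FK}.

\begin{lem}\label{kummer}
Let $E_1,E_2$ be elliptic curves, and let $\varphi\colon E_1\times E_2\dashrightarrow X$ be a dominant rational map to a projective surface, with $\varphi\circ(-1)=\varphi$. Then $X$ contains infinitely many rational curves.
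\end{lem}

\begin{proof}
We claim that there are a smooth projective curve $D$, an involution $\iota$ of $D$ with $D/\iota\cong\PP^1$, and non-constant maps $a_i\colon D\to E_i$ such that $a_i\circ\iota=-a_i$. If $E_1$ and $E_2$ are isogenous, we take $D=E_1$ and $\iota=-1$.

Suppose that they are not isogenous. Choose a prime $m\neq p$ and an isomorphism $E_1[m]\to E_2[m]$ which inverts the Weil pairing. Its graph $Z$ is maximal isotropic for $m$ times the product principal polarization. This multiple therefore descends to a principal polarization $\Theta$ on $B:=(E_1\times E_2)/Z$ (cf.\ \cite[\S23]{Mum}).

Each $E_i$ embeds in $B$, and $\Theta$ has degree $m$ on it. Every elliptic curve in $B$ is a translate of $E_1$ or $E_2$, as these are not isogenous. So $(B,\Theta)$ is not a product of principally polarized elliptic curves. By a theorem of Weil \cite{Weil}, valid in any characteristic, it is the Jacobian of a smooth curve $D$ of genus $2$.

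Let $\iota$ be the hyperelliptic involution. It has a fixed point $w$, since $\PP^1$ is simply connected. The embedding $D\to B$ given by $x\mapsto[x-w]$ carries $\iota$ to $-1$. Composing it with an isogeny $B\to E_1\times E_2$ gives $a_1$ and $a_2$. They are non-constant because $D$ generates $B$. This proves the claim.

For $n\geq1$, let $D_n\subset E_1\times E_2$ be the image of $(na_1,a_2)$. The degrees of the two projections of $D_n$ have ratio $n^2\deg(a_1)/\deg(a_2)$, so these curves are pairwise distinct. The map $\varphi$ is defined outside a finite set, and $\varphi\circ(na_1,a_2)$ factors through $D/\iota\cong\PP^1$. Hence $\varphi(D_n)$ is a point or a rational curve. As $\varphi$ is generically finite, it contracts finitely many curves, and maps finitely many curves onto any given one. So the $\varphi(D_n)$ include infinitely many rational curves.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
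Suppose that the rational curves on $X$ have bounded degree. Then $\rho(X)\leq19$, by Lemma \ref{cone}. By Remark \ref{rmkshioda}(1), the fibration is elliptic and $X$ contains only finitely many rational curves.

Choose a prime $\ell\geq29$, different from $p$ and larger than the degrees of all rational multisections. Then Proposition \ref{key} applies. Case (a) contradicts Lemma \ref{kummer}. Case (b) gives $\rho(X)\geq20$, by Remark \ref{rmkshioda}(2), which is again a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cordeg}]
By Remark \ref{rmkshioda}, the fibration is elliptic and $X$ is not dominated by a product of two elliptic curves. The statement follows from Proposition \ref{key}.
\end{proof}

For Corollary \ref{corconj} we use the height of a K3 surface (cf.\ \cite[Chapters 17 and 18]{Huy}). Having finite height is an open condition in families, and it implies $\rho\leq20$. We also use two consequences of the Tate conjecture for K3 surfaces, which is known in all characteristics (see \cite{MP}, \cite{KMP}, \cite{IIK} and the references there). Namely, a K3 surface of infinite height has $\rho=22$, and a K3 surface over $\overline{\FF}_p$ has even Picard number. The reduction to $\overline{\FF}_p$ below follows \cite{LL} and \cite{CGL}.

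\begin{proof}[Proof of Corollary \ref{corconj}]
By Theorem \ref{thmcgl} we may assume that $p\in\{2,3\}$. By Lemma \ref{cone} we may assume that $\rho(X)\leq19$, so that $X$ has finite height. By Remark \ref{rmkshioda}(1), it suffices to prove that every K3 surface $X$ of finite height contains infinitely many rational curves.

\underline{Suppose that $k=\overline{\FF}_p$}. If $X$ has a genus one fibration we apply Theorem \ref{main}, and if $\Aut(X)$ is infinite we apply Lemma \ref{cone}. Assume that neither holds. An indefinite lattice of rank at least $5$ is isotropic, and a K3 surface with a non-zero isotropic divisor class has a genus one fibration (cf.\ \cite{RS}). So $\rho(X)\leq4$. As $\rho(X)$ is even, Theorem \ref{cglinputs}(1) applies.

\underline{Suppose that $k$ is arbitrary}. The rational curves of a given degree form a constructible subset of a Hilbert scheme. Hence having infinitely many rational curves is invariant under extensions of algebraically closed fields.

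Spread $X$ out to a projective family of K3 surfaces $\mathscr{X}\to\Spec R$, where $R\subset k$ is a smooth finitely generated $\overline{\FF}_p$-algebra. If $R=\overline{\FF}_p$, the first case applies. Otherwise choose a closed point $s$ such that $\mathscr{X}_s$ has finite height. This surface is not uniruled, and it contains infinitely many rational curves by the first case.

The order of vanishing at $s$ defines a discrete valuation ring dominating the local ring at $s$. Enlarge it to a discrete valuation ring with algebraically closed residue field, and pull $\mathscr{X}$ back. By Theorem \ref{cglinputs}(2), the geometric generic fiber contains infinitely many rational curves. This fiber and $X$ are base changes of the same surface over the algebraic closure of $\operatorname{Frac}(R)$, so the same holds for $X$.
\end{proof}

\section{Producing rational multisections}\label{multi}

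It remains to prove Proposition \ref{key}. The lemma below is the step which handles wild isotrivial fibrations.

\begin{lem}\label{fixed}
Let $\Gamma$ be a finite group acting faithfully on a smooth connected projective curve $C'$ over $k$. Let $A\subset\Gamma$ be a normal subgroup and $H\subset\Gamma$ a subgroup with $H\cap A=\{1\}$. Assume that:
\begin{enumerate}
\item[(i)] $A$ acts freely on $C'$, and $|A|>[\Gamma:A]$;
\item[(ii)] no element $\neq1$ of $H$ commutes with an element $\neq1$ of $A$;
\item[(iii)] $C'/H\cong\PP^1$.
\end{enumerate}
Then $C'$ has genus $1$, the group $H$ is non-trivial, and every element of $H$ has a fixed point on $C'$.
\end{lem}

\begin{proof}
Set $G:=\Gamma/A$, $C:=C'/A$ and $g:=g(C)$. The group $G$ acts faithfully on $C$, and $H$ embeds in $G$. The quotient $C/G$ is dominated by $C'/H$, so it is $\PP^1$. The map $C'\to C$ is \'etale of degree $|A|>1$. Hence $g\geq1$ and
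\[
2g(C')-2=|A|(2g-2).
\]

Let $1\neq h\in H$. We claim that $h$ fixes at most one point in each fiber of $C'\to C$. Suppose that it fixes $x$ and $ax$, with $a\in A$. Then $hah^{-1}x=hax=ax$. As $A$ acts freely, $hah^{-1}=a$, and $a=1$ by (ii).

So the fixed points of $h$ on $C'$ inject into its fixed points on $C$. A uniformizer on $C$ pulls back to a uniformizer on $C'$, so corresponding fixed points have the same multiplicity. Therefore $i(h,C')\leq i(h,C)$.

Now apply \eqref{rh1} to $H$ acting on $C'$ and to $G$ acting on $C$:
\[
|A|(2g-2)+2|H|=\sum_{1\neq h\in H}i(h,C')\leq\sum_{1\neq u\in G}i(u,C)=2g-2+2|G|.
\]
Using (i), we obtain
\[
(|A|-1)(g-1)\leq|G|-|H|<|A|-1.
\]
Hence $g=1$ and $g(C')=1$. By (iii), $H$ is non-trivial.

An automorphism of a genus one curve without fixed points is a translation. In particular $A$ consists of translations. If $h\in H$ had no fixed point, it would be a non-trivial translation commuting with $A$, contrary to (ii).
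\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
We use the notation of Subsection \ref{twists}, so that $X=X_\alpha$. The fibration $f$ has a rational multisection, whose degree is prime to $\ell$ by assumption. By Lemma \ref{lemtwist}(2), the order $d$ of $\alpha$ is prime to $\ell$.

Choose an integer $c$ with $c\ell\equiv1\bmod d$, and an element $\gamma\in\Sha(E)$ of order $\ell$, which exists by Lemma \ref{lemtwist}(4). Set $\beta:=c\alpha+\gamma$. Then $\ell\beta=\alpha$, and $\ell$ divides the order of $\beta$. Let $\mu\colon Y_\beta\to Y_\alpha$ be the map of Lemma \ref{lemtwist}(3).

The K3 surface $X_\beta$ has a rational multisection. Its generic point is a closed point $P'\in Y_\beta$, with residue field $L'\cong k(t)$, and $\ell$ divides $[L':K]$. Let $L\subset L'$ be the residue field of $P:=\mu(P')$. By L\"uroth's theorem $L$ is a rational function field, so the closure of $P$ is a rational multisection of $f$. Consequently
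\begin{equation}\label{degrees}
\ell\nmid[L:K]\qquad\text{and}\qquad\ell\mid[L':L].
\end{equation}
The extension $L/K$ may be inseparable, but $L'/L$ is separable because $\mu$ is \'etale.

Regard $P$ as an $L$-point of $Y_\alpha$, and set
\[
T:=\{y\in Y_\beta(L^{\mathrm{sep}})\;|\;\mu(y)=P\},\qquad V:=E[\ell](L^{\mathrm{sep}})\cong\FF_\ell^2.
\]
Then $T$ is an affine plane under $V$, on which $\mathrm{Gal}(L^{\mathrm{sep}}/L)$ acts by affine transformations. Let $\Gamma=\mathrm{Gal}(F'/L)$ be the image of this action, and let $C'$ be the smooth projective curve with function field $F'$. We consider three groups attached to $\Gamma$.
\begin{itemize}
\item The normal subgroup $A:=\Gamma\cap V$ of translations.
\item The group $G:=\Gamma/A=\mathrm{Gal}(L(E[\ell])/L)$ of linear parts. Its action on $A$ by conjugation is the restriction of its linear action on $V$.
\item The stabilizer $H\subset\Gamma$ of the point of $T$ given by $P'$ and an $L$-embedding $L'\subset L^{\mathrm{sep}}$. We have $H\cap A=\{1\}$. The fixed field of $H$ is $L'$, so $C'/H\cong\PP^1$.
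\end{itemize}

\medskip
\underline{Suppose that $f$ is not isotrivial}. We show that this is impossible. By Lemma \ref{torsion}(1) we have $G=\SL(V)$, so $A$ is either $0$ or $V$.

If $A=0$, then $\Gamma\cong\SL(V)$ has a central element with linear part $-1$. This element has exactly one fixed point on $T$, which is then fixed by all of $\Gamma$. So $Y_\beta$ has an $L$-point, and hence a closed point of degree dividing $[L:K]$. By Lemma \ref{lemtwist}(2), this contradicts \eqref{degrees}.

If $A=V$, then $\Gamma$ is transitive on $T$, and $e(T)=2g(C'/H)-2=-2$. The fixed set of an affine transformation is either empty or a coset of the fixed space of its linear part. By Burnside's orbit counting lemma, every subgroup of $\Gamma$ therefore has at most as many orbits on $T$ as on $V$. Since $|T|=|V|$, formula \eqref{rh2} gives $e(T)\geq e(V)$.

The orbits of $\Gamma$ on $V$ are $\{0\}$ and $V\setminus\{0\}$. The first corresponds to $C'/\Gamma\cong\PP^1$, and the second to a curve of genus at least $2$, by Lemma \ref{torsion}(1). So $e(V)\geq-2+2=0$, which contradicts $e(T)=-2$.

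\medskip
\underline{Suppose that $f$ is isotrivial}. Let $E_1$ be an elliptic curve over $k$ with $j(E_1)=j(E)$. We check the hypotheses of Lemma \ref{fixed}. We already know (iii), and (ii) follows from Lemma \ref{torsion}(2), since $H$ embeds in $G$.

We turn to (i). We have $[L':L]=[\Gamma:H]=|A|\cdot|G|/|H|$, and $|G|$ divides $24$. By \eqref{degrees}, $\ell$ divides $|A|$. Hence
\[
|A|\geq29>|G|.
\]
Let $v$ be a place of $L$, lying over $b\in\PP^1$. As $K_b\subset L_v$ and $\beta\in\Sha(E)$, there is a point $Q\in Y_\beta(L_v)$. By Lemma \ref{torsion}(3) we can write $P=\mu(Q)+\ell R$ with $R\in E(L_v)$. Then $Q+R$ is an $L_v$-point of $\mu^{-1}(P)$. This means that the stabilizer in $\Gamma$ of any point of $C'$ above $v$ fixes a point of $T$. So it contains no non-zero translation, and $A$ acts freely on $C'$.

By Lemma \ref{fixed}, the curve $C'$ has genus $1$, and $H$ contains an element $h$ of prime order $r$ having a fixed point on $C'$. As $r$ divides $24$, it is $2$ or $3$. Let $E_2$ be the curve $C'$ with this fixed point as origin, so that $h\in\Aut(E_2)$.

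The point $P$ identifies $(Y_\alpha)_L$ with $E_L$. Since $F'$ contains $L(E[\ell])$, Lemma \ref{torsion}(2) gives isomorphisms
\[
E_1\times_k\Spec F'\;\cong\;E_L\times_L\Spec F'\;\cong\;(Y_\alpha)_L\times_L\Spec F'.
\]
Composing with the projection to $Y_\alpha\subset X$, we obtain a dominant rational map $\varphi\colon E_1\times E_2\dashrightarrow X$.

This projection is invariant under $\mathrm{id}\times h$. On the left-hand side, $\mathrm{id}\times h$ covers $h$ and preserves the zero section. It is therefore of the form $u\times h$, for some $u\in\Aut(E_1)$. The automorphism $u$ has order $r$, because it acts on $\ell$-torsion through the image of $h^{\pm1}$ in $G$. Thus $\varphi\circ(u\times h)=\varphi$, with $u$ and $h$ both of order $r$.

If $r=2$, then $u=-1$ and $h=-1$, because the endomorphism ring of an elliptic curve is a domain. This is case (a). If $r=3$, both curves have an automorphism of order $3$. By \cite[Theorem III.10.1]{Sil1} their $j$-invariants vanish, and this is case (b).
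\end{proof}

\end{document}
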